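# Finite-dimensional representations of the quantum affine queer superalgebra

Claude

*Autonomous unpublished manuscript*

## Introduction

The queer Lie superalgebra $\mathfrak q_n$ is the super-analogue of $\mathfrak{gl}_n$ attached to the projective representations of symmetric groups. Olshanski [11] quantized it, and Chen and Guay [4] constructed its quantum affine version $\mathcal U_n$, which deforms a twisted loop superalgebra of $\mathfrak{gl}_{n|n}$. This algebra is built on a trigonometric $R$-matrix that depends on two spectral parameters separately, and it is in Schur–Weyl duality with the affine Hecke–Clifford superalgebras. The finite-dimensional irreducible representations are known for quantum affine algebras [2], [3], for their super-analogues of type A [14], and for the orthosymplectic Yangians [8]. For $\mathcal U_n$ we know only of particular constructions: evaluation of the modules of [7], and the Schur–Weyl functor of [4] (see also [5]). No classification seems to be available, even for $n=1$. The nearest result is that of Poletaeva and Serganova [13], who treated Nazarov's Yangian [10] of $\mathfrak q_1$.

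In this paper we classify the finite-dimensional irreducible representations of $\mathcal U_n$, for every $n$ and every $q$ that is not a root of unity. Up to one-dimensional twists, they are parametrized by polynomials $Q_1,\dots,Q_n$, which describe the highest weight space as a Clifford module, together with Drinfeld polynomials $P_1,\dots,P_{n-1}$. The latter have three unusual features. Their variable $x$ is an algebraic function of the spectral parameter, their zeros at $x=\pm1$ may have half-integral order, and they are tied to the $Q_a$ by a factorization condition.

The strategy is the one Chari and Pressley used for twisted quantum affine algebras in [3]. One reduces to rank one. There, necessity comes from an identity for powers of a Chevalley generator on the highest weight space, and sufficiency from tensor products of the smallest representations. Since the Cartan part of $\mathcal U_n$ is not commutative, the case $n=1$ must be settled first. For this we borrow two ideas from [13]: producing Clifford generators by repeated brackets with one even element, and splitting the tensor product of two evaluation modules of opposite weights. Lemma 5.2 is a non-commutative form of a basic principle of $q$-character theory [6]. The variable $x$ comes from the theory of Hecke–Clifford superalgebras [1], [9].

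## 1 The quantum affine queer superalgebra

Fix $q\in\mathbb C^\times$, not a root of unity, and put
$$\varepsilon=q-q^{-1},\qquad [j]=(q^j-q^{-j})/\varepsilon,\qquad \theta=\varepsilon/[2].$$
All spaces are $\mathbb Z_2$-graded, and tensor products obey the sign rule. We identify modules that differ by a change of parity. Traces are ordinary traces.

Let $U=\mathbb C^{1|1}$, with matrix units $\pi_+=E_{++}$, $\pi_-=E_{--}$, $N=E_{-+}$, $N'=E_{+-}$. The operators
$$\sigma=\pi_+-\pi_-,\qquad K=N'+N,\qquad J=N'-N$$
anticommute, and $K^2=-J^2=1$, $JK=\sigma$. Subscripts on matrices indicate tensor factors. Let
$$p=\pi_+\otimes\pi_+-\pi_-\otimes\pi_--N'\otimes N+N\otimes N'$$
be the graded flip, and let $p'=J_1pJ_1^{-1}=-J_2pJ_2^{-1}$. Set
$$r(u,v)=\varepsilon\Big(\pi_-\otimes1-N\otimes K+\frac{u}{u-v}\,p+\frac{uv}{1-uv}\,p'\Big).$$
We always expand $r$ in powers of $u$, with coefficients that are Laurent polynomials in $v$. Then
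$$J_2\,r(u,v)\,J_2^{-1}=r(u,v^{-1}).\tag1$$
Let $\mathcal P$ be the flip of $\mathbb C^n\otimes\mathbb C^n$, and define an operator on $(\mathbb C^n\otimes U)^{\otimes2}$ by
$$R(u,v)=H+\mathcal P\,r(u,v),\qquad H=\sum_{a,b}q^{-\delta_{ab}}E_{aa}\otimes E_{bb}-\varepsilon\sum_{a<b}E_{ab}\otimes E_{ba}.$$

**Definition 1.1.** $\mathcal U_n$ is the superalgebra generated by the entries of the coefficients of even series $L_{ab}(u)\in(\operatorname{End}U\otimes\mathcal U_n)[[u]]$, $1\le a,b\le n$, with the following relations. The matrix $L(u)=\sum E_{ab}\otimes L_{ab}(u)$ satisfies
$$R(u,v)L_1(u)L_2(v)=L_2(v)L_1(u)R(u,v).$$
Its constant term has the form $L_{ab}(0)=\pi_+\ell^+_{ab}+\pi_-\ell^-_{ab}+N\xi_{ab}$, where $\ell^+_{ab}=\ell^-_{ba}=0$ for $a>b$, and $\ell^-_{aa}$ is the inverse of $k_a=\ell^+_{aa}$.

On a tensor product, $L(u)$ acts as the product of the two matrices. On a dual, it acts as the transpose of $L(u)^{-1}$ in the module factor. For any $g\in1+u\mathbb C[[u]]$, the matrices $\operatorname{diag}(\pm1,\dots,\pm1)\otimes g(u)$ and $\operatorname{diag}(\pm1,\dots,\pm1)\otimes \sqrt{-1}\,\sigma g(u)$ define one-dimensional modules.

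Let $R_0=R(0,v)$, which does not depend on $v$. Olshanski's algebra $\mathc O_n$ is the Hopf superalgebra generated by the entries of a matrix $X$ of the same shape as $L(0)$, subject to $R_0X_1X_2=X_2X_1R_0$.

**Proposition 1.2** ([4]). (i) *$R(u,v)$ satisfies the quantum Yang–Baxter equation. Hence $L(u)=R(u,z)$ defines a $\mathcal U_n$-module for each $z\in\mathbb C^\times$.*

(ii) *$L(u)\mapsto X-uJXJ^{-1}$ defines a homomorphism $\mathcal U_n\to\mathcal O_n$.*

Modules pulled back along (ii) are called *evaluation modules*.

*Remarks.* 1. $\mathcal U_n$ is the twisted quantum loop superalgebra of [4], up to conventions (the order of the factors in the relation, and $u$ versus $u^{-1}$). We therefore indicate how to check 1.2 in our notation.

2. Write $r=\varepsilon(1+\omega)/2$, so that $\omega=-K_1K_2+\frac{u+v}{u-v}p+\frac{1+uv}{1-uv}p'$. The three summands anticommute, so $\omega^2$ is a scalar. Also $\omega_{21}(v,u)=-\omega_{12}(u,v)$, and
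$$\omega_{12}\omega_{13}+\omega_{13}\omega_{23}-\omega_{23}\omega_{12}=1.$$
Indeed, the terms linear in $p,p'$ cancel. The quadratic terms give the sum of $p_{12}p_{13}$ and its conjugates by $J_1,J_2,J_3$, which is $1+K_1K_2+K_2K_3-K_1K_3$. The remaining terms cancel the last three summands. Now $R=\mathcal P(T+r)$, where $T=\mathcal PH$ satisfies the braid relation and $T^2=1-\varepsilon T$. Expanding in the Hecke algebra gives (i).

3. Put $\bar X=JXJ^{-1}$ and $\langle Z;Y,Y'\rangle=ZY_1Y_2'-Y_2'Y_1Z$. Let $\gamma=\langle\mathcal Pp;X,\bar X\rangle$ and $\gamma'=\langle\mathcal Pp';X,X\rangle$. Conjugate the relation of $\mathcal O_n$ by $J_1$ and $J_2$, and note that $\langle\mathcal Pp;\cdot,\cdot\rangle$ is alternating. For $Z=R_0,\ \mathcal Pp,\ \mathcal Pp'$ one finds that $\langle Z;X-u\bar X,X-v\bar X\rangle$ equals $-\varepsilon u(\gamma+v\gamma')$, $(u-v)\gamma$, $(1-uv)\gamma'$ respectively. This gives (ii).

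## 2 Some subalgebras of $\mathcal U_n$

In terms of blocks, the defining relation is
$$\begin{aligned}&q^{-\delta_{ac}}L_{ab}(u)_1L_{cd}(v)_2+(r-\varepsilon 1_{a<c})L_{cb}(u)_1L_{ad}(v)_2\\&\qquad=q^{-\delta_{bd}}L_{cd}(v)_2L_{ab}(u)_1+L_{cb}(v)_2L_{ad}(u)_1(r-\varepsilon1_{d<b}).\end{aligned}\tag2$$
So each $L_{aa}$ satisfies the relations of $\mathcal U_1$, and the four blocks with indices in $\{a,a+1\}$ satisfy those of $\mathcal U_2$.

At $u=0$, everything in (2) is triangular in the first factor. With $F_a=\ell^-_{a+1,a}$, the diagonal entries give
$$k_aL_{cd}k_a^{-1}=q^{\delta_{ac}-\delta_{ad}}L_{cd},\tag3$$
$$q^{\delta_{c,a+1}}F_aL_{cd}+\varepsilon\delta_{ca}k_a^{-1}L_{a+1,d}=q^{\delta_{da}}L_{cd}F_a+\varepsilon\delta_{d,a+1}L_{ca}k_{a+1}^{-1}.\tag4$$
In particular, $-\varepsilon^{-2}\ell^+_{a,a+1}$, $F_a$ and $k_ak_{a+1}^{-1}$ satisfy the relations of $U_q(\mathfrak{sl}_2)$. Writing $A=L_{aa}$, $k=k_a$, $\xi=\xi_{aa}$, the $N$-entry gives
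$$(q\xi-\varepsilon kK)A(v)=A(v)(q^{-1}\xi-\varepsilon k^{-1}K).\tag5$$
Applying (5) twice and putting $v=0$, we get $\xi^2=\theta(k^{-2}-k^2)$.

Let $\mathcal L_{ab}$ be the span of the entries of the coefficients of $L_{ab}$. Its elements are called *raising*, *diagonal* or *lowering* operators according as $a<b$, $a=b$ or $a>b$. A vector is *singular* if all raising operators kill it.

**Lemma 2.1.** (i) *The singular vectors of any module are preserved by the diagonal operators, and on them the $n$ copies of $\mathcal U_1$ supercommute.*

(ii) *Let $Z$ be a space of singular vectors preserved by the diagonal operators. Then $\mathcal U_nZ$ is spanned by products of lowering operators applied to $Z$.*

*Proof.* Comparing coefficients in (2) gives
$$\mathcal L_{ab}\mathcal L_{cd}\subset\mathcal L_{cd}\mathcal L_{ab}+\mathcal L_{cb}\mathcal L_{ad},\qquad \mathcal L_{ab}\mathcal L_{cd}\subset\mathcal L_{cd}\mathcal L_{ab}+\mathcal L_{ad}\mathcal L_{cb}.$$
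If $a<b$ and $c=d$, then in one of these inclusions both terms end with a raising operator. This proves the first claim of (i). The second is (2) with $a=b<c=d$.

For (ii), give $\mathcal L_{cd}$ height $c-d$. Let $Z_h$ be spanned by the lowering monomials of height at most $h$ applied to $Z$. If $a\le b$ and $c>d$, then in one of the inclusions each term either begins with a lowering operator or contains none. Induction on $h$ now gives $\mathcal L_{ab}Z_h\subset Z_{h+a-b}$. ∎

## 3 Finite-dimensional representations

A *weight* is a joint eigenvalue of the $k_a$. Suppose that $V$ is a sum of weight spaces, and that all its weights are obtained from one of them by subtracting sums of positive roots. If the corresponding weight space $Z$ is finite-dimensional, we call it the *top* of $V$. It is a $\mathcal U_1^{\otimes n}$-module. The usual highest weight arguments, based on 2.1, give the following.

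(a) Every finite-dimensional simple module has a top. If $V$ is simple with top $Z$, then $Z$ is simple, contains all the singular vectors, and determines $V$.

(b) Each composition factor of the top of a module is the top of a simple subquotient.

(c) The top of $V\otimes V'$ is $Z\otimes Z'$, and each copy of $\mathcal U_1$ acts on it through its own comultiplication.

A simple top is a summand of $W_1\boxtimes\dots\boxtimes W_n$ for unique simple $\mathcal U_1$-modules $W_a$, and it is determined by them. We call $(W_1,\dots,W_n)$ the *highest weight*.

For $k\in\mathbb C^\times$, let $V(k)$ be the simple graded module for one odd generator $\xi$ with $\xi^2=\theta(k^{-2}-k^2)$. It has dimension $1$ if $k^4=1$, and dimension $2$ otherwise.

**Proposition 3.1.** *For any $k_1,\dots,k_n\in\mathbb C^\times$, there is an $\mathcal O_n$-module with finite-dimensional weight spaces and with top $V(k_1)\boxtimes\dots\boxtimes V(k_n)$.*

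(For generic $q$, compare [7].)

*Proof.* Let $\mathcal C$ be generated by central elements $k_a^{\pm1}$ and anticommuting odd elements $\xi_{aa}$ with $\xi_{aa}^2=\theta(k_a^{-2}-k_a^2)$. Let $\mathcal N$ be the quotient of $\mathcal O_n$ by the left ideal generated by the raising operators. By 2.1, $\mathcal N$ is a right $\mathcal C$-module, graded by the root lattice, with finitely generated components. Its component of degree zero is $\mathcal C/I$, where $I$ is a graded ideal that kills the singular vectors of every $\mathcal O_n$-module. It suffices to show that $I=0$, for we can then tensor $\mathcal N$ over $\mathcal C$ with the required top.

The matrix $R_0$ makes $\mathbb C^n\otimes U$ an $\mathcal O_n$-module. In its $d$-th tensor power, the weight $(q^{-d_1},\dots,q^{-d_n})$ has multiplicity $2^dd!/\prod d_a!$. Each of the $n(n-1)$ raising generators maps this weight space to one whose dimension is $d_a/(d_b+1)$ times as large, for some $a<b$. Hence it contains singular vectors whenever $d_1\ge1$ and $d_{a+1}\ge n^2d_a$ for all $a$. These weights are Zariski dense. At each of them $\mathcal C$ specializes to a simple Clifford superalgebra, in which $I$ must vanish. So $I=0$. ∎

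In particular, $V(k)$ is a $\mathcal U_1$-module, with
$$L(u)=(k-uk^{-1})\pi_++(k^{-1}-uk)\pi_-+(N-uN')\xi.\tag6$$

**Lemma 3.2.** *Let $V$ be a simple module with a top and with finite-dimensional weight spaces. If every $F_a$ acts nilpotently on the top, then $V$ is finite-dimensional.*

*Proof.* If $F_a^j$ kills a weight vector $w$, then (4) shows that $F_a^{j+2}$ kills $\mathcal L_{cd}w$. Hence $F_a$ is locally nilpotent on $V$, and $V$ is integrable for each of the copies of $U_q(\mathfrak{sl}_2)$. The set of weights is therefore stable under the Weyl group. Being bounded above, it is finite. ∎

To state the main result we need some notation. Define $x\in u\mathbb C[[u]]$ and $c\in1+u\mathbb C[[u]]$ by
$$u+u^{-1}=\frac{2(qx+q^{-1}x^{-1})}{[2]},\qquad c=\frac{2u}{(1+q^2)x}.$$
Then $\mathbb C[[x]]=\mathbb C[[u]]$. For $b\in\mathbb C^\times$, put $b'=q^{-2}b^{-1}$ and
$$\Delta_b(u)=1+u^2-\frac{2u(qb+q^{-1}b^{-1})}{[2]}=c\,(1-x/b)(1-q^2bx).\tag7$$
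Thus $\Delta_b=\Delta_{b'}$.

Let $\Pi$ be the group of finite products $P(x)=\prod_b(1-bx)^{\nu(b)}$, where $\nu(\pm1)\in\frac12\mathbb Z$ and all other exponents are integers. Square roots are taken with constant term $1$. Let $\Pi^+$ consist of the products with all $\nu(b)\ge0$. Put
$$P^*(x)=\prod_b(1-x/b)^{\nu(b)},\qquad \delta P=P(q^2x)/P(x).$$
Note that $\delta P$ determines $P$.

For a simple module with top $Z$, let $\lambda_{\pm a}(u)$ be the trace on $Z$ of the $\pi_\pm$-entry of $L_{aa}(u)$, divided by $\dim Z$.

**Theorem 3.3.** *A finite-dimensional simple $\mathcal U_n$-module is determined by its series $\lambda_{\pm1},\dots,\lambda_{\pm n}$. A collection of series occurs if and only if it satisfies* (i) *and* (ii).

(i) *For each $a$, we have $\lambda_a(0)\lambda_{-a}(0)=1$, and $\rho_a=\lambda_a/\lambda_{-a}$ is a rational function with $\rho_a(u)\rho_a(u^{-1})=1$.*

*Let $Q_a$ be the denominator of $\rho_a$ in lowest terms, with $Q_a(0)=1$, and put*
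$$\mu_a^-=\lambda_{-a}(u)\,c^{\frac12\deg Q_a}\frac{Q_a(x)}{Q_a(u)},\qquad \mu_a^+=\lambda_{-a}(u)\,c^{\frac12\deg Q_a}\frac{Q_a(q^2x)}{Q_a(u)}.$$

(ii) *For each $a<n$, there exist $P_a\in\Pi^+$, an integer $m\ge0$ and $b_1,\dots,b_m\in\mathbb C^\times$ (all depending on $a$) such that*
$$P_a(x)P_a^*(x)Q_a^*(x)Q_{a+1}(x)=\prod_{i=1}^m(1-b_ix)(1-b_i'x),\tag8$$
$$\frac{\mu_a^-}{\mu_{a+1}^+}=\pm q^{-m}\,\frac{P_a(q^2x)}{P_a(x)}.\tag9$$

**Corollary 3.4.** *Up to tensoring with one-dimensional modules, the finite-dimensional simple $\mathcal U_n$-modules are in bijection with the tuples $(Q_1,\dots,Q_n;P_1,\dots,P_{n-1})$ such that each $Q_a$ is a polynomial with constant term $1$ and coprime to $Q_a^*$, each $P_a$ lies in $\Pi^+$, and each $P_aP_a^*Q_a^*Q_{a+1}$ factors as in* (8).

*Every such module is a subquotient of a tensor product of a one-dimensional module and evaluation modules, the latter possibly infinite-dimensional.*

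The proofs occupy the remaining three sections.

## 4 The case $n=1$

Write $A=L_{11}$. For any finite-dimensional $\mathcal U_1$-module, let $\chi$ be the trace divided by the dimension, and let $\lambda_\pm$ be the values of $\chi$ on the diagonal entries of $A$. These series are multiplicative under tensor products, because odd operators have trace zero.

**Proposition 4.1.** *The map $W\mapsto(\lambda_+,\lambda_-)$ is a bijection from the finite-dimensional simple $\mathcal U_1$-modules to the pairs satisfying 3.3(i). If $k_i^2k_j^2\ne1$ for all $i,j$ (including $i=j$), then $V(k_1)\otimes\dots\otimes V(k_l)$ is a direct sum of copies of one simple module.*

We consider modules on which the central element $k$ acts as a scalar, and put $k_\pm=k\pm k^{-1}$. Tensoring with the one-dimensional module $A=\sqrt{-1}\,\sigma$ if necessary, we may assume that $k_+\ne0$. Write
$$A(v)=t(v)+K\alpha(v)+\sigma s(v)+J\beta(v).$$
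Then $t(0)=k_+/2$, so $t(v)$ is invertible. Since $R$ commutes with $\sigma_1\sigma_2$, multiplying the defining relation by $\sigma_1\sigma_2$ and taking supertraces shows that the coefficients of $t(v)$ commute with each other.

Let $h$ be the coefficient of $v$ in $t(v)$, and let $\eta$ be the coefficient of $vN'$ in $A(v)$. Put $\partial=-(\varepsilon k_+)^{-1}\operatorname{ad}h$, and define odd operators $\phi_j$, $j\in\mathbb Z$, by
$$\phi_0=\xi,\qquad\phi_{-1}=-\eta,\qquad\phi_{j+1}-\phi_{j-1}=[2]\,\partial\phi_j.$$
Extend $y^j\mapsto\phi_j$ to a linear map $\phi$ on $\mathbb C[y^{\pm1}]$. Then $\partial$ corresponds to multiplication by $(y-y^{-1})/[2]$. Set $G=\Delta_y(v)/\Delta_{1/y}(v)$.

**Lemma 4.2.** (i) *We have $t(v)\phi(f)t(v)^{-1}=\phi(Gf)$ for all $f$, and*
$$k_+\beta(v)=\phi\big((v^2-1)/\Delta_{1/y}(v)\big)\,t(v).$$

(ii) *The operators $\xi$, $\eta$ and the coefficients of $t(v)$ generate the action of $\mathcal U_1$.*

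(iii) *The anticommutator $\{\phi_i,\phi_j\}=z_{|i-j|}$ depends only on $|i-j|$, and it commutes with $\mathcal U_1$.*

*Proof.* Put $\mathrm{ch}=(v+v^{-1})/2$, $\mathrm{sh}=(v-v^{-1})/2$ and $M=\mathrm{ch}\,K+\mathrm{sh}\,J$. Take the coefficient of $u$ in the defining relation, using $R=R_0+\varepsilon u(vp'-v^{-1}p)+\cdots$. Its $N'$-entry and its two diagonal entries in the first factor give
$$(q^{-1}\eta+\varepsilon k^{-1}M)A=A(q\eta+\varepsilon kM),\tag{10}$$
$$\tfrac2\varepsilon[h,A]=-\tau\,\mathrm{sh}\,[\sigma,A]+(qM\xi-q^{-1}K\eta)A+A(q\eta K-q^{-1}\xi M),\tag{11}$$
where $\tau=qk+q^{-1}k^{-1}$. Among the components of (5) and (10) are
$$\begin{aligned}q\xi t-q^{-1}t\xi&=\varepsilon k_+\alpha,& q^{-1}\eta t-qt\eta&=\varepsilon k_+(\mathrm{sh}\,\beta-\mathrm{ch}\,\alpha),\\ q\xi s-q^{-1}s\xi&=-\varepsilon k_-\beta,& q^{-1}\eta s-qs\eta&=\varepsilon k_-(\mathrm{sh}\,\alpha-\mathrm{ch}\,\beta),\\ q\xi\beta+q^{-1}\beta\xi&=\varepsilon k_+s.\end{aligned}\tag{12}$$
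The $K$- and $J$-components of (11) are
$$\begin{aligned}\tfrac2\varepsilon[h,\alpha]&=-2\tau\,\mathrm{sh}\,\beta+\mathrm{ch}(q\xi t+q^{-1}t\xi)-\mathrm{sh}(q\xi s-q^{-1}s\xi)-(q^{-1}\eta t+qt\eta),\\ \tfrac2\varepsilon[h,\beta]&=-2\tau\,\mathrm{sh}\,\alpha+\mathrm{sh}(q\xi t+q^{-1}t\xi)-\mathrm{ch}(q\xi s-q^{-1}s\xi)+(q^{-1}\eta s-qs\eta).\end{aligned}$$
Put $\tilde\alpha=k_+\alpha t^{-1}$ and $\tilde\beta=k_+\beta t^{-1}$. Using (12) and $2\tau-\varepsilon k_-=[2]k_+$, these equations become
$$\partial\tilde\alpha=q^{-1}\mathrm{sh}\,\tilde\beta+\varepsilon\,\mathrm{ch}\,\tilde\alpha+q^{-1}\eta-q\,\mathrm{ch}\,\xi,\qquad\partial\tilde\beta=q\,\mathrm{sh}(\tilde\alpha-\xi).$$
After multiplication by $v$, they determine the coefficients of $\tilde\alpha$ and $\tilde\beta$ recursively. Substitution shows that the solution is
$$\tilde\alpha=\phi\big((1+v^2-2vy^{-1})/\Delta_{1/y}\big),\qquad\tilde\beta=\phi\big((v^2-1)/\Delta_{1/y}\big).$$
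The first line of (12) now gives $t\xi t^{-1}=\phi(G)$ and $t\eta t^{-1}=-\phi(Gy^{-1})$. Conjugation by $t$ commutes with $\partial$, so (i) follows. Part (ii) follows from these formulas and the last line of (12).

For (iii), apply (5) and (10) twice in the possible ways. This shows that $\eta^2=\xi^2=\theta(k^{-2}-k^2)$, and that $\{\xi,\eta\}$ commutes with $A$.

Let $\Lambda=\mathbb C[w,e^{\pm1}]$ be the ring of symmetric Laurent polynomials in $y_1,y_2$, where $w=y_1+y_2$ and $e=y_1y_2$. Define a linear map $\mathcal B$ on $\Lambda$ by $\mathcal B(y_1^iy_2^j+y_1^jy_2^i)=\{\phi_i,\phi_j\}$. By (i),
$$t\,\mathcal B(f)\,t^{-1}=\mathcal B\big(G(y_1)G(y_2)f\big).$$
By (7), $\log G=\sum_{j\ge1}(1-q^{2j})(y^j-y^{-j})x^j/j$, where now $x=x(v)$. Hence $\ker\mathcal B$ is stable under multiplication by
$$p_j=(y_1^j+y_2^j)(1-e^{-j}),\qquad j\ge1.$$
It contains $p_j$ and $p_jwe^{-1}$, because $\mathcal B(1)$ and $\mathcal B(we^{-1})$ are central. It contains $1-e^{-1}$, because $\xi^2=\eta^2$.

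We claim that $\Lambda'=\{f\in\Lambda:\mathcal B((1-e^{-1})f)=0\}$ is all of $\Lambda$. This space is stable under the $p_j$. It contains
$$1,\qquad w,\qquad (1+e^{-1})(w^2-2e),\qquad e^{-1}w^2,\qquad p_1w=(1-e^{-1})w^2,$$
and therefore it contains $e$. Suppose that $e^a\in\Lambda'$. Then $p_1e^a=(e^a-e^{a-1})w\in\Lambda'$. If one of $e^aw$, $e^{a-1}w$ lies in $\Lambda'$, then both do, and so does
$$p_1(e^a+e^{a-1})w-p_2e^a=2(e^{a+1}-e^{a-1}).$$
Starting from $1,e,w$, we obtain all $e^a$ and $e^aw$.

Now let $j\ge2$, and suppose that $\Lambda'$ contains everything of degree less than $j$ in $w$. Multiplying by $p_1$ gives all $(e^a-e^{a-1})w^j$. The element $p_j/(1-e^{-1})$ gives $(1+e^{-1}+\dots+e^{1-j})w^j$. Together these give all $e^aw^j$, and the claim follows.

Thus $\{\phi_i,\phi_j\}=\{\phi_{i-1},\phi_{j-1}\}$. This operator commutes with $t$, since $G(y_1)G(y_2)-1$ is divisible by $1-e^{-1}$. It equals $\{\phi_0,\phi_{j-i}\}$, so it commutes with $\phi_0$, whose square is a scalar. In the same way it commutes with $\phi_{-1}$. Now use (ii). ∎

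*Proof of 4.1.* First consider any finite-dimensional module on which $k$ and the $z_j$ are scalars. By cyclicity of $\chi$ and 4.2(i),
$$\chi\big(\xi\,\phi((1+G)f)\,t\big)=\{\xi,\phi(f)\}\,\chi(t).$$
Take $f=(v^2-1)/(\Delta_y+\Delta_{1/y})=-\frac12\sum_{j\in\mathbb Z}v^{|j|}y^j$. The last line of (12) then gives
$$\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-}=\frac{\chi(s)}{\chi(t)}=-\frac1{2\theta k_+^2}\Big(z_0+2\sum_{j\ge1}z_jv^j\Big).\tag{13}$$
The form $(y^i,y^j)=z_{|i-j|}$ on $\mathbb C[y^{\pm1}]$ has finite rank $d\le\dim E$, where $E$ is the span of the $\phi_j$. Its radical is an ideal, and $y$ acts on the quotient as an isometry. The series in brackets is $(1,\frac{1+vy}{1-vy})$. It is therefore rational of degree at most $d$, and it changes sign under $v\mapsto v^{-1}$. Hence $\rho=\lambda_+/\lambda_-$ is rational, $\rho(v)\rho(v^{-1})=1$, and
$$\deg\rho\le\dim E.\tag{14}$$

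Now let $W$ be simple. By 4.2(iii) the $z_j$ are scalars, so 3.3(i) holds. The radical of the form on $E$ anticommutes with $E$ and is normalized by $t$. It therefore generates a nilpotent ideal, and so it is zero. Thus $E$, together with its form and the operator $y$, is determined by the $z_j$.

The coefficients of $\log(t(v)/t(0))$ act on $E$ by the coefficients of $\log G$, which are commuting skew operators. Each is the adjoint action of a unique element of $[E,E]$, and these elements commute with each other. The difference between a coefficient and the corresponding element commutes with $E$ and with $t$, so it is a scalar. Hence $t(v)$ is a scalar series times an element of $\mathrm{Cl}(E)[[v]]$ that depends only on the $z_j$. So $W$ is the simple graded $\mathrm{Cl}(E)$-module, and the action of $\mathcal U_1$ is determined by $k$, the $z_j$ and $\chi(t)$. By (13), these are determined by $\lambda_\pm$. This proves injectivity.

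Next consider $V(k_1)\otimes\dots\otimes V(k_l)$, with $\kappa_j=k_j^2$ and $\kappa_i\kappa_j\ne1$ for all $i,j$. It is a direct sum of copies of the simple module of the Clifford algebra on $\xi_1,\dots,\xi_l$, through which $\mathcal U_1$ acts. By (6), $\xi$ and $\eta$ are linear in the $\xi_j$, and $h$ is even of degree at most two. So $E$ lies in the span of the $\xi_j$, and the $z_j$ are scalars. Moreover
$$\rho=\prod_j\frac{\kappa_j-u}{1-\kappa_ju}$$
has degree $l$. By (14), $E$ is the whole span, which proves the second assertion.

Finally, every rational $\rho$ as in 3.3(i) is such a product, up to sign. Tensoring with a one-dimensional module adjusts the sign and $\lambda_-$. This proves surjectivity. ∎

A *datum* is a pair $(S,g)$, where $S$ is a finite multiset in $\mathbb C^\times$ and $g\in\mathbb C[[u]]$ satisfies $g(0)^{-2}=\pm\prod_{\kappa\in S}\kappa$. Put $Q_S(u)=\prod_{\kappa\in S}(1-\kappa u)$. Let $M(S,g)$ be the tensor product of the $V(\sqrt\kappa)$, $\kappa\in S$, twisted by the one-dimensional module that makes $\lambda_-=gQ_S$.

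Call the datum *reduced* if $Q_S$ and $Q_S^*$ are coprime. By 4.1, the simple modules correspond bijectively to the reduced data. The product of two data is $(S\sqcup S',gg')$. We consider two *moves*:

(A) delete an element $\kappa=\pm1$ from $S$, and multiply $g$ by $1-\kappa u$;

(B) delete a pair $\kappa,\kappa^{-1}$ with $\kappa\ne\pm1$, and multiply $g$ by $\Delta_\kappa$. Either member of the pair may play the role of $\kappa$.

**Proposition 4.3.** *The composition factors of $M(S,g)$, in any order of the tensor factors, correspond to the reduced data obtained from $(S,g)$ by moves.*

*Proof.* Let $\kappa=k^2\ne\pm1$. On $V(k)\otimes V(k^{-1})$, formula (6) gives
$$A=(1-\kappa u)(1-u/\kappa)+u\,\xi_1\xi_2+Y(u)(\xi_1+\xi_2),$$
with $Y(u)\in\operatorname{End}U[u]$. Here $(\xi_1+\xi_2)^2=0$. The operator $\xi_1\xi_2$ acts as $-\theta(\kappa^{-1}-\kappa)$ on the image of $\xi_1+\xi_2$, and as $\theta(\kappa^{-1}-\kappa)$ on the cokernel. So the composition factors are $A=\Delta_{1/\kappa}$ and $A=\Delta_\kappa$, whichever the order.

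Any other two adjacent factors can be interchanged, by 4.1. We may therefore bring inverse pairs together and apply the above. Move (A) accounts for the one-dimensional factors. ∎

## 5 The case $n=2$

Write $A,B,C,D$ for $L_{11},L_{12},L_{21},L_{22}$, and $F$ for $F_1$. Let $V$ be a simple module with top $V_0$ and with finite-dimensional weight spaces $V_0,V_1,\dots$. In this section $k_1,k_2$ denote the eigenvalues on $V_0$.

**Lemma 5.1.** *On $V_0$ we have, for all $j\ge0$,*
$$\begin{aligned}AF^j&=q^{-j}F^jA+\varepsilon[j]k_1^{-1}F^{j-1}C,\\ DF^j&=q^jF^jD-\varepsilon[j]k_2^{-1}F^{j-1}C,\\ BF^{j+1}&=\varepsilon[j+1]\big(q^jk_1^{-1}F^jD-k_2^{-1}AF^j\big).\end{aligned}$$

*Proof.* Use induction on $j$ and the four cases of (4), one of which is $FC=CF$. ∎

Let $U(z)$ be the $\mathcal U_1$-module $U$ with $A(u)=q^{-1}+r(u,z)$. It is simple, since $\xi$ is invertible on it. Choose $b$ with $\Delta_b=(1-uz)(1-u/z)$. The diagonal entries of $r$ give
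$$\Delta_b\lambda_+=q(b-u)(b'-u),\qquad\Delta_b\lambda_-=q(1-bu)(1-b'u).\tag{15}$$
So $U(z)$ corresponds to the unique reduction of the datum $(\{b,b'\},q/\Delta_b)$.

**Lemma 5.2.** *Regard each $V_j$ as a $\mathcal U_1$-module through $A$. Every composition factor of $V_{j+1}$ is a composition factor of $U(z)\otimes V_j$ for some $z\in\mathbb C^\times$.*

*Proof.* Put $f(v)=C(v)A(v)^{-1}$ and $R'=q^{-1}+r$. From (2) and the relation $A_1R'A_2^{-1}=A_2^{-1}R'A_1$ we get
$$A_1(u)f_2(v)=f_2(v)R'(u,v)A_1(u)-(r(u,v)-\varepsilon)C_1(u).$$
By (1), the series $Jf(v^{-1})J^{-1}$ satisfies the same equation. Hence $\mathbf f(v)=f(v)-Jf(v^{-1})J^{-1}$ satisfies
$$A_1(u)\mathbf f_2(v)=\mathbf f_2(v)R'(u,v)A_1(u).$$
The first row of $f(0)$ is zero, so the entries of the coefficients of $\mathbf f$ and of $f$ have the same span.

Let $U[z^{\pm1}]$ be the module defined like $U(z)$, with $z$ an indeterminate. Sending $z^i\otimes w$, for $w\in U\otimes V_j$, to the constant term of $v^i\mathbf f(v)w$ defines a homomorphism
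$$\Phi:U[z^{\pm1}]\otimes V_j\to U\otimes V_{j+1},$$
where $\mathcal U_1$ acts on the second factor of the target. By 2.1(ii), the images of its two components span $V_{j+1}$.

The element $2h$ acts on the source $\mathbb C[z^{\pm1}]$-linearly. Its term of highest degree in $z$ is $\varepsilon z(k^{-1}\pi_+-k\pi_--N'\xi)$, which is invertible. Choose a non-zero polynomial $\psi$ such that $\psi(h)$ kills $V_{j+1}$. The determinant of $\psi(h)$ on the source is then a non-zero Laurent polynomial $d(z)$, and $\Phi$ kills all multiples of $d(z)$. The quotient of the source by these multiples is filtered by modules $U(z)\otimes V_j$ with $z\in\mathbb C^\times$. ∎

**Proposition 5.3.** *Let $V$ be finite-dimensional, with highest weight $(W_1,W_2)$. Then, up to replacing $A$ by $-A$, the module $W_2$ is a composition factor of $U(z_m)\otimes\dots\otimes U(z_1)\otimes W_1$ for some $m\ge0$ and $z_i\in\mathbb C^\times$.*

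*Proof.* Let $m$ be maximal with $F^mV_0\ne0$. The last identity of 5.1 gives
$$AF^m=q^mk_2k_1^{-1}F^mD\quad\text{on }V_0.$$
Its constant term shows that $q^mk_2k_1^{-1}=\pm1$. So $F^m$ maps the $D$-module $V_0$, up to this sign, onto a non-zero $A$-submodule of $V_m$. Now apply 5.2 $m$ times. ∎

Call a pair of data *finite* if each of its reductions is the highest weight of a finite-dimensional simple module. By (b), (c) and 4.3, products of finite pairs are finite.

**Proposition 5.4.** *For $b=k^2\in\mathbb C^\times$, the following pairs are finite:*
$$\begin{aligned}\mathsf C_b&=\big((\emptyset,1),\ (\{b,b'\},q/\Delta_b)\big),\\ \mathsf V_b&=\big((\{1/b,1/b'\},q^{-1}/\Delta_b),\ (\emptyset,1)\big),\\ \mathsf E_b&=\big((\{q^2b\},q^{-1}k^{-1}),\ (\{b\},k^{-1})\big).\end{aligned}$$

*Proof.* The module $L(u)=R(u,z)$ has top $e_2\otimes U$, on which $A=1$ and $D=q^{-1}+r$. This gives $\mathsf C_b$.

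Its dual is computed from $\varpi R^{-1}=\mathcal PH\mathcal P+(\varepsilon-r)\mathcal P$, where $\varpi=(q^{-1}+r)(q-r)$ is a scalar series. After twisting by $\varpi$, the top of the dual has $D=1$, and $A$ is the transpose of $q-r$. This module for $A$ is simple, and its traces are those of (15), interchanged. This gives $\mathsf V_b$.

For $\mathsf E_b$, take a simple evaluation module with $k_1=qk$ and $k_2=k$, which exists by 3.1. By 3.2, it suffices to show that $F^2V_0=0$. By 5.1, $BF^2$ is a multiple of
$$\Theta(v)=F(D-q^{-1}A)(v)-\varepsilon k_1^{-1}C(v)\quad\text{on }V_0.$$
Since $V$ has no singular vectors below the top, it is enough to show that $B_1(u)\Theta_2(v)=0$ on $V_0$. In an evaluation module this need only be checked at $u=v=0$.

On $V_0$, 5.1 and (2) give
$$BF=\varepsilon k_1^{-1}(D-qA),\qquad B_1C_2=A_1D_2(r-\varepsilon)-(r-\varepsilon)D_1A_2.$$
Put $X=A(0)$, $Y=D(0)$, $\xi=\xi_{11}$, $\zeta=\xi_{22}$ and $\Omega=\pi_+\otimes1+N\otimes K$. We must prove that
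$$(Y-qX)_1(Y-q^{-1}X)_2=\varepsilon(\Omega Y_1X_2-X_1Y_2\Omega).$$
In the first factor, both sides have only $\pi_+$- and $N$-entries. The $\pi_+$-entries both equal $\varepsilon k(X-qY)$. The $N$-entries are
$$(\zeta-q\xi)(Y-q^{-1}X)\quad\text{and}\quad\varepsilon(kKX-q^{-1}k^{-1}YK-\xi Y).$$
These agree, because $\xi\zeta=-\zeta\xi$ and $\xi^2+\zeta^2=\varepsilon(q^{-1}k^{-2}-qk^2)$. ∎

We now prove 3.3 for $n=2$. For any datum, put
$$\mu^-(S,g)=g\,c^{|S|/2}Q_S(x),\qquad\mu^+(S,g)=g\,c^{|S|/2}Q_S(q^2x).$$
For reduced data these are the series of 3.3. By (7), and since $\Delta_{\pm1}=(1\mp u)^2$, the moves have the following effect:
$$\begin{aligned}&\text{(A)}\quad\mu^-\mapsto\mu^-\,\delta(1-\kappa x)^{1/2},&&\mu^+\mapsto\mu^+/\delta(1-\kappa x)^{1/2};\\&\text{(B)}\quad\mu^-\mapsto\mu^-\,\delta(1-\kappa x),&&\mu^+\mapsto\mu^+/\delta(1-x/\kappa).\end{aligned}\tag{16}$$

Call a pair $((S,g),(T,g'))$ *balanced* if (8) and (9) hold for some $P\in\Pi$, with $Q_S$, $Q_T$, $\mu^-(S,g)$, $\mu^+(T,g')$ in the roles of $Q_a$, $Q_{a+1}$, $\mu_a^-$, $\mu_{a+1}^+$. Then $P$ and $m$ are unique. Write $\mathcal D$ for the right-hand side of (8). Three facts follow directly from the definitions and (16).

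- Products of balanced pairs are balanced, and $P$ and $\mathcal D$ are multiplicative.
- A move preserves balance and $\mathcal D$, and multiplies $P$ by the factor shown in (16).
- The pairs $\mathsf C_b$, $\mathsf V_b$, $\mathsf E_b$ are balanced, with $P=1$ and $\mathcal D=(1-bx)(1-b'x)$.

We must show that a reduced pair is finite if and only if it is balanced with $P\in\Pi^+$.

*Necessity.* Let $((S,g),(T,g'))$ be reduced and finite. By 5.3, (15) and 4.3, $(T,\pm g')$ is a reduction of
$$\Big(S\sqcup\{b_1,b_1',\dots,b_m,b_m'\},\ \ q^mg\big/\textstyle\prod_i\Delta_{b_i}\Big)$$
for some $b_i$. By (7), this datum has $\mu^+=q^m\mu^+(S,g)$. By (16), there is therefore $P_0\in\Pi^+$ with
$$\mu^+(T,g')=\pm q^m\mu^+(S,g)/\delta P_0,\qquad P_0P_0^*Q_T=Q_S\prod_i(1-b_ix)(1-b_i'x).$$
Since $\mu^+(S,g)=\mu^-(S,g)\,\delta Q_S$, the pair is balanced with $P=P_0/Q_S$. In particular,
$$PQ_S\in\Pi^+\quad\text{for every finite reduced pair.}\tag{17}$$

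Suppose that $1-bx$ has a negative exponent in $P$. By (17), $b$ occurs in $S$, say $j$ times, and so $b\ne\pm1$. Multiply the pair by $j$ copies of $\mathsf E_{b'}$. This adds $j$ copies of $b^{-1}$ to $S$ and $j$ copies of $b'$ to $T$.

Reduce the first datum by moves (B) with $\kappa=b^{-1}$, and the second by whichever moves with $\kappa=b'$ apply. This multiplies $P$ by powers of $1-x/b$ and of $1-q^2bx$, so the exponent of $1-bx$ does not change. The resulting reduced pair is finite, and $b$ no longer occurs in its first multiset. This contradicts (17). Hence $P\in\Pi^+$.

*Sufficiency.* Let the pair be reduced and balanced, with $P=\prod(1-bx)^{\nu(b)}\in\Pi^+$. Mark those linear factors of $\mathcal D=\prod_i(1-b_ix)(1-b_i'x)$ that make up $Q_T$. The unmarked factors then make up $PP^*Q_S^*$.

For each $i$, choose $\mathsf C_{b_i}$ if both factors are marked, and $\mathsf V_{b_i}$ if neither is. If exactly one is marked, name it $1-b_ix$ and choose $\mathsf E_{b_i}$. The product of these $m$ pairs is finite, and it is balanced with polynomial $1$. Its second multiset is $T$, and its first multiset $S'$ satisfies $Q_{S'}=PP^*Q_S$.

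Apply to $S'$ the move (B) with $\kappa=b$ exactly $\nu(b)$ times for each $b\ne\pm1$, and the move (A) with $\kappa=\pm1$ exactly $2\nu(\pm1)$ times. We obtain a finite reduced pair with the given $S$, $T$, $P$ and $m$. By (9), it has the given ratio $g/g'$, up to sign. So it differs from the given pair by a one-dimensional $\mathcal U_2$-module, and the given pair is finite. ∎

## 6 The general case

By (a) and 4.1, a finite-dimensional simple module is determined by its series $\lambda_{\pm a}$, and these satisfy 3.3(i). Its top generates a finite-dimensional module over the copy of $\mathcal U_2$ with indices $a,a+1$. By (b) and Section 5, condition (ii) holds.

Conversely, suppose that (i) and (ii) hold. Let $W_1,\dots,W_n$ be the simple $\mathcal U_1$-modules given by 4.1. By Section 5, each $(W_a,W_{a+1})$ is the highest weight of a finite-dimensional $\mathcal U_2$-module. We first construct a simple $\mathcal U_n$-module with highest weight $(W_1,\dots,W_n)$.

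Say that a simple $\mathcal U_1$-module has *level* $l$ if, up to the sign of $A$, it is a composition factor of some $V(k_1)\otimes\dots\otimes V(k_l)$. Write $gW$ for the twist of $W$ by a scalar series $g$. By 4.1 and (6), $gW_1$ has some level for a suitable $g$. By 4.3 and (15), the one-dimensional module $\Delta_b$ and the module $\Delta_bU(z)$ both have level $2$.

Suppose that $gW_1,\dots,gW_a$ all have level $l$. Apply 5.3 to $(W_a,W_{a+1})$, and multiply $g$ by $\prod_i\Delta_{b_i}$, where $b_i$ corresponds to $z_i$. Then $gW_1,\dots,gW_{a+1}$ all have level $l+2m$. By induction, there are $g$ and $l$ such that every $gW_a$ has level $l$.

By 3.1, (b) and (c), a tensor product of $l$ evaluation modules and a one-dimensional module therefore has a simple subquotient $V$ with highest weight $(W_1,\dots,W_n)$. Its weight spaces are finite-dimensional.

Fix $a$. Let $Z'$ be a simple summand of the top of $V$ for the action of $L_{aa}$ and $L_{a+1,a+1}$, and let $V'$ be the $\mathcal U_2$-module it generates. A vector of $V'$ killed by $\mathcal L_{a,a+1}$ is singular in $V$, since the other raising operators kill it for reasons of weight. So it lies in the top. Hence $V'$ is simple, with highest weight $(W_a,W_{a+1})$, and it is finite-dimensional. Thus $F_a$ is nilpotent on the top of $V$. By 3.2, $V$ is finite-dimensional. This proves Theorem 3.3 and the last assertion of 3.4.

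It remains to prove the bijection in 3.4. Given polynomials as in 3.4, let $S_a$ be the multiset with $Q_{S_a}=Q_a$, and choose a datum $(S_1,g_1)$. Define $g_2,\dots,g_n$ recursively by (9). Comparing leading coefficients in (8) gives
$$q^{-2m}=\pm\prod_{\kappa\in S_{a+1}}\kappa\Big/\prod_{\kappa\in S_a}\kappa,$$
so each $(S_a,g_a)$ is again a datum. By 3.3, these data form the highest weight of a finite-dimensional simple module. The only choices were $g_1$ and the signs in (9), and changing them amounts to tensoring with one of the one-dimensional modules of Section 1.

There are no other one-dimensional modules. Indeed, such a module has $Q_a=1$ for all $a$, and $k_a=\pm k_{a+1}$ by 5.1. The constant term of (9) then gives $m=0$, and so $P_a=1$. ∎

*Remark.* For a simple evaluation module, 3.3 says that finite-dimensionality holds exactly when, for each $a$, either $k_a^2=q^{2m}k_{a+1}^2$ with $m>0$, or $k_a^2=k_{a+1}^2=\pm1$. This is the analogue of the classical criterion for $\mathfrak q_n$ [12]. Half-integral exponents occur already for the evaluation module with $n=2$ and $(k_1,k_2)=(q,1)$, where $Q_1=1-q^2x$, $Q_2=1$ and $P_1=(1-x)^{1/2}$.
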